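# What Do Contrastive Text Embeddings Preserve? Information, Geometry, and the Dimension They Need

Claude

*Autonomous unpublished manuscript*

**Abstract.** What survives when a text is replaced by the output of a contrastively trained encoder? I answer this for long passages from a regular autoregressive model with an $s$-dimensional latent variable, without restricting the encoder's architecture. The cosine-similarity loss approaches its information-theoretic minimum in embedding dimension $s+2$. In dimension $s+1$ a gap remains unless the Fisher metric has constant curvature, and in lower dimensions the gap diverges. For a generic model with $K\ge3$ topics, the exact requirement is $K+1$. In fixed dimension, every encoder that closes the gap is asymptotically sufficient for the latent variable and locally isometric for the Fisher metric. Its large-scale geometry is left undetermined: every partition of the latent space is the limiting $k$-means solution for some such encoders. The training objective therefore justifies *controlling* for an embedding, but does not by itself justify *clustering* in embedding space.

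JEL-Classification: C13, C21, C38, C45

## 1 Introduction

Many of the text embeddings used in empirical work are produced by transformers trained contrastively. The encoder maps a passage to a unit vector and is rewarded when two passages of the same document have a higher cosine similarity than unrelated passages (van den Oord et al., 2018; Izacard et al., 2022; Neelakantan et al., 2022). Researchers then cluster these vectors or use them as controls.

Freyaldenhoven (2026) justifies both uses for a different construction. Under a topic model, he shows that the *expected* average of suitably factorized word vectors is an invertible linear image of the topic mixture. He leaves transformer embeddings open. His results also do not say how much information the *realized* embedding retains.

I address both questions by working from the training loss. Text is generated by an autoregressive model with a latent variable $\theta\in\mathbb R^s$. This includes topic models and allows word order to matter. An encoder is any function from passages to unit vectors in $\mathbb R^r$. I call a sequence of encoders *asymptotically optimal* if, as passages grow long, its loss approaches that of the best unrestricted similarity score.

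I first show what such encoders preserve. The information about $\theta$ that they discard tends to zero (Theorem 1). They also recover the Fisher metric locally. In particular, the rescaled cosine distance between two passages of a document is asymptotically the Wald statistic for equality of their latent variables (Theorem 2).

I then determine when such encoders exist (Theorem 3). Dimension $r=s+2$ always suffices. Dimension $s+1$ fails unless the Fisher metric has constant nonnegative curvature, and smaller dimensions always fail. For almost every topic model with $K\ge3$ topics and more than $K$ words, the threshold is exactly $K+1$ (Corollary 3).

The consequences for the two uses differ. Adjusting for the embedding is asymptotically equivalent to adjusting for the entire passage (Corollary 2). But *any* partition of the latent space arises as the limiting $k$-means solution of asymptotically optimal encoders (Corollary 1).

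**Related Literature.** Tosh et al. (2021) show that contrastive representations built from landmark documents reveal posterior moments of a topic mixture. Oko et al. (2025) and Lin and Mei (2025) show that a small excess loss makes an encoder approximately sufficient for the other member of the pair. These results leave open the dimension in which a cosine score can make the excess loss small. Li et al. (2026) bound that approximation error by a spectral tail, which outside finite-rank models vanishes only as the dimension grows. I show that for long passages a fixed dimension suffices, identify it, and obtain sufficiency for the latent variable itself.

Zimmermann et al. (2021) recover the latent variable up to an isometry when the law of the pairs has the same form as the score, such as a von Mises–Fisher law on a sphere. The closest work to Theorem 2 is Chen et al. (2026). They derive local isometry for smooth injective encoders from a localized surrogate loss, which has the trace-minus-log-determinant form of Lemma 2 below. Calder et al. (2026) compute continuum limits of related neighbor-embedding losses at smooth maps. Theorem 2 concerns the contrastive loss itself and assumes neither smoothness nor injectivity. Chen et al. also report that independently trained encoders agree on short distances and disagree on long ones, a pattern consistent with my results. Saunshi et al. (2022) show in other settings that the loss need not determine downstream performance.

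The geometric ideas are borrowed. Existence uses the embedding theorem of Nash (1954) and Kuiper (1955). The lower bound ends with a local version of Lipschitz–volume rigidity (Besson et al., 1995; Burago and Ivanov, 2010), and parallels the curvature obstruction in non-Euclidean elasticity (Lewicka and Pakzad, 2011).

## 2 Theoretical Results

### 2.1 Generative Model

A document has a latent type $\theta\in\Theta\subset\mathbb R^s$, drawn from a density $\lambda$. A passage $X=(w_1,\dots,w_N)$ is a string of words from a finite vocabulary, with probability
$$p_\theta(x)=\prod_{t=1}^N p_\theta(w_t\mid w_{<t})>0 .$$
The factors may depend on $N$. Two passages $X,X'$ of the same document are independent given $\theta$. Write $\ell(\theta)=\log p_\theta(X)$. All limits are taken as $N\to\infty$.

**Assumption 1** (Regular text). The following hold throughout.

(a) $\Theta$ is compact and convex with nonempty interior, and $\lambda$ is continuous and positive on $\Theta$.

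(b) The first three $\theta$-derivatives of $\log p_\theta(w_t\mid w_{<t})$ are continuous and bounded, uniformly in $N$, $t$, $\theta$ and the words.

(c) $\sup_\theta \mathbb E_\theta\|N^{-1}\nabla^2\ell(\theta)+J(\theta)\|\to0$, where $J$ is smooth and positive definite on a neighborhood of $\Theta$.

(d) Some estimators $\tilde\theta(X)\in\Theta$ satisfy $\sup_{N,\theta}\mathbb E_\theta|\sqrt N(\tilde\theta-\theta)|^k<\infty$ for every $k$.

The matrix $J$ is the Fisher information per word, which I regard as a Riemannian metric on $\Theta$.

The leading example is the topic model, in which words are i.i.d. with distribution $B\theta$ for a column-stochastic $V\times K$ matrix $B$ of rank $K$. Here $s=K-1$, and $\Theta$ is a convex body in the simplex on which $B\theta>0$. Condition (c) is the law of large numbers. Least squares on word frequencies, projected onto $\Theta$, gives (d).

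**Notation.** Let $m(x)$ be the marginal law of a passage and $P(x'\mid x)$ the law of $X'$ given $X$. Define
$$R(x,x')=\frac{P(x'\mid x)}{m(x')},\qquad S=(NJ(\theta))^{-1/2}\nabla\ell(\theta),\qquad \lambda_J=\frac{\lambda}{\sqrt{\det J}} .$$
Thus $S$ is the normalized score, and $\lambda_J$ is the density of $\theta$ relative to Riemannian volume. A prime marks a quantity computed from $X'$. Mutual information is $I(\cdot\,;\cdot)$, and $o_1(1)$ denotes a random term tending to zero in $L^1$. Constants $c,C>0$ do not depend on $N$.

The first lemma is a Bernstein–von Mises theorem in the style of Clarke and Barron (1990). I include a proof because I need convergence in $L^1$.

**Lemma 1** (Posterior expansion). *There are estimators $\hat\theta(X)\in\Theta$ with the following properties, where $\xi=(NJ(\theta))^{1/2}(\hat\theta-\theta)$.*

*(i) All moments of $S$ and $\xi$ are bounded uniformly in $N$ and $\theta$. Also $\mathbb E_\theta S=0$, and $\mathbb E_\theta SS^\top\to I_s$ uniformly. Along any sequence of parameters converging to an interior point, $\xi-S\to0$ in probability and $S\Rightarrow\mathcal N(0,I_s)$.*

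*(ii) If $q(\cdot\mid X)$ is the $\mathcal N(\hat\theta,(NJ(\hat\theta))^{-1})$ density, the posterior density satisfies*
$$\log\lambda(\theta\mid X)=\log q(\theta\mid X)+o_1(1)=\frac s2\log\frac N{2\pi}+\frac12\log\det J(\theta)-\frac12|S|^2+o_1(1).$$

*Proof.* (i) Let $\ell_t=\log p_\theta(w_t\mid w_{<t})$. Both $\nabla\ell_t$ and $\nabla^2\ell_t+\nabla\ell_t\nabla\ell_t^\top$ are bounded martingale differences. Azuma's inequality bounds the moments of $S$. By (c), the quadratic variation of $S$ tends to $I_s$ in $L^1$, uniformly in $\theta$. The martingale central limit theorem gives the normal limit.

Let $\hat\theta$ be the projection onto $\Theta$ of $\theta^+=\tilde\theta+(NJ(\tilde\theta))^{-1}\nabla\ell(\tilde\theta)$. If $H$ is the average of $N^{-1}\nabla^2\ell$ over the segment from $\theta$ to $\tilde\theta$, then
$$\sqrt N(\theta^+-\theta)=J(\tilde\theta)^{-1}\nabla\ell(\theta)/\sqrt N+\big[I_s+J(\tilde\theta)^{-1}H\big]\sqrt N(\tilde\theta-\theta).$$
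The bracket is bounded and tends to zero in probability. Projection does not increase the distance to $\theta$, and near an interior point it is inactive with probability tending to one. This proves (i).

(ii) The second equality follows from (i). Put $U=\log\lambda(\theta\mid X)-\log q(\theta\mid X)$. Since $\mathbb EU$ is an expected Kullback–Leibler divergence, it is nonnegative, so it suffices to show $\mathbb EU_+\to0$. Bayes' rule gives
$$\frac{N^{s/2}}{\lambda(\theta\mid X)}=\int_{\sqrt N(\Theta-\theta)}\frac{\lambda(\theta+u/\sqrt N)}{\lambda(\theta)}\,e^{\ell(\theta+u/\sqrt N)-\ell(\theta)}\,du .$$
Uniformly on any fixed ball, the exponent is $u^\top J^{1/2}S-\frac12u^\top Ju+o_P(1)$. The corresponding Gaussian integral over $\mathbb R^s$ is $(2\pi)^{s/2}(\det J)^{-1/2}e^{|S|^2/2}$. Restricting to a large ball and using tightness of $S$ gives $U_+\to0$ in probability.

By convexity, the domain of integration meets the unit ball in a set of volume at least $c$. On that set the exponent is at least $-C(1+|S|)$. Hence
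$$\log\lambda(\theta\mid X)\le\tfrac s2\log N+C(1+|S|). \tag{1}$$
Thus $U_+\le C(1+|S|+|\xi|^2)$ is uniformly integrable. ∎

### 2.2 Contrastive Embeddings

An *encoder* is a map $f$ from passages to unit vectors in $\mathbb R^r$, together with a temperature $T>0$. The population InfoNCE loss with many negative examples (Wang and Isola, 2020) is
$$\mathcal L=-\frac1T\,\mathbb E\big[f(X)^\top f(X')\big]+\mathbb E\log\sum_{x'}m(x')\,e^{f(X)^\top f(x')/T}.$$
Appendix A treats finitely many negatives. In terms of $h=\sqrt{2/T}\,f$,
$$\mathcal L=\tfrac14\mathbb E|h(X)-h(X')|^2+\mathbb E\log\Gamma(X),\qquad \Gamma(x)=\sum_{x'}m(x')\,e^{-|h(x)-h(x')|^2/4}. \tag{2}$$
This expression is invariant under rigid motions. An encoder is therefore equivalent to a map $h$ into some sphere in $\mathbb R^r$, whose radius determines the temperature.

The encoder implies a conditional law
$$Q(x'\mid x)=m(x')\,e^{-|h(x)-h(x')|^2/4}/\Gamma(x),$$
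which depends on $x$ only through $f(x)$. The *excess loss* is
$$\varepsilon=\mathcal L+I(X;X')=\mathbb E\,\mathrm{KL}\big(P(\cdot\mid X)\,\|\,Q(\cdot\mid X)\big)\ge0. \tag{3}$$
The unrestricted score $\log R$ attains $\varepsilon=0$. A sequence of encoders is *asymptotically optimal* if $\varepsilon\to0$. I usually suppress its index $N$.

**Proposition 1** (The contrastive target).
$$\log R(X,X')=\frac s2\log\frac N{4\pi}-\log\lambda_J(\theta)-\frac14|S-S'|^2+o_1(1).$$
*In particular, $I(X;X')=\frac s2\log\frac N{4\pi e}-\mathbb E\log\lambda_J(\theta)+o(1)$.*

*Proof.* By Bayes' rule,
$$R(X,X')=\frac{\lambda(\theta\mid X)\,\lambda(\theta\mid X')}{\lambda(\theta)\,\lambda(\theta\mid X,X')}.$$
The pair $(X,X')$ is itself a passage satisfying Assumption 1, with length $2N$ and normalized score $(S+S')/\sqrt2$. Apply Lemma 1(ii) to the three posteriors. ∎

**Lemma 2** (Loss of a smooth encoder). *Let $F_N\to F$ in $C^1(\Theta;\mathbb R^r)$, where $F$ is injective and $DF$ has rank $s$ everywhere. Put $A=J^{-1}DF^\top DF$. Then $h=\sqrt N F_N(\hat\theta)$ satisfies*
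$$\limsup\varepsilon\le\tfrac12\,\mathbb E\big[\operatorname{tr}A-\log\det A-s\big].$$

*Proof.* For large $N$ the maps $F_N$ are uniformly bi-Lipschitz. By Lemma 1(i), the first term of (2) tends to $\frac12\mathbb E\operatorname{tr}A$. For the second term, $N^{s/2}\Gamma(x)=\gamma_N(\hat\theta(x))$, where
$$\gamma_N(t)=\int_{\sqrt N(\Theta-t)}\lambda(t+u/\sqrt N)\;\mathbb E_{t+u/\sqrt N}\Big[e^{-N|F_N(\hat\theta)-F_N(t)|^2/4}\Big]\,du .$$
Split the expectation according to whether $\hat\theta$ is within $|u|/(2\sqrt N)$ of $t+u/\sqrt N$. The moment bounds show that the integrand is at most $C(1+|u|)^{-s-1}$. In particular, $\gamma_N\le C$.

Let $t_N$ converge to an interior point $t$, and let $\zeta\sim\mathcal N(0,J(t)^{-1})$. Dominated convergence and Fubini's theorem give
$$\gamma_N(t_N)\to\lambda(t)\int\mathbb E\,e^{-|DF(t)(u+\zeta)|^2/4}\,du=\frac{(4\pi)^{s/2}\lambda_J(t)}{\sqrt{\det A(t)}} .$$
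Since $\hat\theta\to\theta$ in probability, the reverse Fatou lemma applies to $\log\gamma_N(\hat\theta)$. Adding the expansion of $I(X;X')$ gives the result. ∎

The bound vanishes when $F$ is an isometric embedding of the Fisher metric. I next show that all asymptotically optimal encoders share the local behavior of this example.

### 2.3 What the Embedding Preserves

**Theorem 1** (Sufficiency). *For every asymptotically optimal sequence of encoders,*
$$I\big(\theta;X\mid f(X)\big)\to0 .$$
*Moreover, some function $\psi$ of $f(X)$ satisfies $\sqrt N(\psi-\hat\theta)\to0$ in probability. The dimension $r$ may depend on $N$.*

*Proof.* Given $X$, the law of $\sqrt N(\theta-\hat\theta)$ is within $o_P(1)$ of $\mathcal N(0,J(\hat\theta)^{-1})$ in total variation, by Lemma 1(ii) and Pinsker's inequality. Given $(X,\theta)$, the variable $\sqrt N(\hat\theta'-\theta)$ is asymptotically $\mathcal N(0,J(\theta)^{-1})$, uniformly on compact subsets of the interior. Hence, under $P(\cdot\mid X)$, the coordinate distribution functions of $\sqrt N(\hat\theta'-\hat\theta)$ are uniformly within $o_P(1)$ of those of $\mathcal N(0,2J(\hat\theta)^{-1})$. By (3) and Pinsker's inequality, the same holds under $Q(\cdot\mid X)$.

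Let $\psi$ be the coordinatewise median of $\hat\theta'$ under $Q(\cdot\mid X)$, projected onto $\Theta$. This proves the second claim.

For the first claim, define two densities that depend on $X$ only through $f(X)$. Let $q_1$ be the $\mathcal N(\psi,(NJ(\psi))^{-1})$ density, and let
$$q_2(t)=\sum_{x'}Q(x'\mid X)\Big(\frac N{2\pi}\Big)^{s/2}e^{-N|t-\hat\theta(x')|^2/2}.$$
Put $U_i=\log\lambda(\theta\mid X)-\log q_i(\theta)$. Then $U_1\to0$ in probability by Lemma 1(ii).

Let $k(X)$ be the divergence inside (3). Changing measure from $Q$ to $P$ and applying Jensen's inequality gives, for every $t$,
$$\log q_2(t)\ge\frac s2\log\frac N{2\pi}-\frac N2\,\mathbb E\big[|t-\hat\theta'|^2\mid X\big]-k(X).$$
Together with (1), this yields
$$U_2\le C(1+|S|)+N|\theta-\hat\theta|^2+N\,\mathbb E\big[|\hat\theta-\hat\theta'|^2\mid X\big]+k(X).$$
The first three terms are bounded in $L^2$, and the last is $o_1(1)$. So $(U_2)_+$ is uniformly integrable.

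Fix $\delta\in(0,1)$. The posterior given $f(X)$ has an expected log score at least as large as that of $(1-\delta)q_1+\delta q_2$. Therefore
$$I(\theta;X\mid f(X))\le\mathbb E\min\{U_1-\log(1-\delta),\;U_2-\log\delta\}.$$
The right side has limit superior at most $-\log(1-\delta)$. Let $\delta\to0$. ∎

**Remark 1** (Precision). A real number can encode an entire passage in its digits, but Theorem 1 does not rely on this. Moving each $f(x)$ by $o(T)$ changes every score by $o(1)$, so a correspondingly rounded encoder is still asymptotically optimal.

**Theorem 2** (Fisher geometry). *Fix $r$ and an asymptotically optimal sequence of encoders. Let $\mu(\theta)=\mathbb E_\theta h(X)$ and $F_N=\mu/\sqrt N$.*

*(i) Cosine distance is asymptotically a Wald statistic:*
$$\frac2T\big(1-f(X)^\top f(X')\big)=\frac N2(\hat\theta-\hat\theta')^\top J(\theta)(\hat\theta-\hat\theta')+o_1(1)\;\Rightarrow\;\chi^2_s .$$

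*(ii) $DF_N^\top DF_N\to J$ in $L^1(\Theta)$, and*
$$\mathbb E\big|h(X)-\mu(\theta)-D\mu(\theta)(\hat\theta-\theta)\big|^2\to0.$$

*Proof.* *Step 1: distances agree up to an offset.* Under $P$, the negative part of $\log(P/Q)$ has expectation at most the total variation distance. Hence $\mathbb E|\log(P/Q)|\le\varepsilon+\sqrt{2\varepsilon}\to0$. Put
$$\Delta(X,X')=|h-h'|^2-|S-S'|^2 .$$
Since $\log(P/Q)=\log R+\frac14|h-h'|^2+\log\Gamma(X)$, Proposition 1 shows that
$$\Delta(X,X')=b(X,\theta)+o_1(1)\quad\text{for some function }b. \tag{4}$$
Take four passages of the same document and write $\Delta_{ij}=\Delta(X_i,X_j)$. By (4), both $\Delta_{12}-\Delta_{13}$ and $\Delta_{31}-\Delta_{34}$ are $o_1(1)$. Since $\Delta$ is symmetric, $\Delta_{12}-\Delta_{34}=o_1(1)$. Define
$$a(\theta)=\mathbb E_\theta\Delta,\qquad\eta(\theta)=\mathbb E_\theta|\Delta-a(\theta)|.$$
Averaging over $X_3$ and $X_4$ gives $\mathbb E\eta\to0$.

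*Step 2: the offset vanishes.* Let $W,W'$ be i.i.d. in $\mathbb R^n$ with $\mathbb E|W-W'|^2=v$. For $0<\delta<1$,
$$\Pr\big(|W-W'|^2\le\delta^2v\big)\ge c_n\delta^n .$$
To see this, note that the ball of radius $\sqrt v$ around $\mathbb EW$ has probability at least $1/2$. Split it into at most $C_n\delta^{-n}$ cells of diameter at most $\delta\sqrt v$, and apply Cauchy–Schwarz to the probability that $W$ and $W'$ share a cell.

Apply this to $W=(h,S)\in\mathbb R^{r+s}$, conditionally on $\theta$. Here $v\le|a|+C$ and $|\Delta|\le|W-W'|^2$, so
$$\eta\ge c\,\delta^{r+s}\big(|a|-\delta^2(|a|+C)\big).$$
For $\delta\le1/2$ this gives $|a|\le C\delta^2+C\delta^{-r-s}\eta$. Hence $\mathbb E|a|\to0$ and $\Delta=o_1(1)$. Since $\xi-S\to0$ in $L^2$, this proves (i).

*Step 3: the embedding is linear in the score.* Put $\bar h=h-\mu(\theta)$ and $\kappa=\bar h^\top\bar h'-S^\top S'$. Centering $\Delta$ in each argument, given $\theta$, produces $-2\kappa$. Hence $\kappa=o_1(1)$. Also $\mathbb E_\theta|\bar h|^2=\mathbb E_\theta|S|^2+a/2$, so $\mathbb E_\theta\kappa^2\le C(1+|a|)^2$.

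Differentiating the finite sum that defines $\mu$ gives
$$G:=\mathbb E_\theta[\bar hS^\top]=DF_N\,J^{-1/2}.$$
With $\Omega=\mathbb E_\theta SS^\top$, independence gives $G^\top G-\Omega^2=\mathbb E_\theta[\kappa SS'^\top]$. Split this expectation at $|S||S'|=t$, and use Cauchy–Schwarz on the upper part:
$$\|G^\top G-\Omega^2\|\le t\,\mathbb E_\theta|\kappa|+C(1+|a|)/t .$$
Letting $N\to\infty$ and then $t\to\infty$ shows that $G^\top G\to I_s$ in $L^1$. This is the first claim of (ii). It also implies
$$\mathbb E_\theta|\bar h-GS|^2=\mathbb E_\theta|\bar h|^2-2\operatorname{tr}(G^\top G)+\operatorname{tr}(G^\top G\,\Omega)\to0\quad\text{in }L^1 .$$
Finally, $\mathbb E_\theta|\xi-S|^2$ is bounded and tends to zero almost everywhere. So $GS$ may be replaced by $G\xi=D\mu(\theta)(\hat\theta-\theta)$. ∎

In words, the embedding is an efficient estimate of $\theta$, written in coordinates that make its sampling error isotropic. Part (i) can be checked on paired passages without knowing the model, and its mean reveals $s$.

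### 2.4 Embedding Dimension

I use the Nash–Kuiper theorem in the following form. Let $J$ be a smooth metric on a closed ball in $\mathbb R^s$. Let $F_0$ be a smooth embedding of that ball into $\mathbb R^k$, with $k\ge s+1$, such that $J-DF_0^\top DF_0$ is positive definite. Then $F_0$ is a uniform limit of $C^1$ embeddings $F$ with $DF^\top DF=J$.

**Proposition 2** (Optimal encoders with a prescribed shape). *Let $r\ge s+2$, let $T_N=O(1/N)$, and let $g\in L^2(\Theta)$. There are asymptotically optimal encoders $f_N$ with temperatures $T_N$, scalars $c_N>0$ and vectors $b_N$ such that*
$$\mathbb E\big|c_Nf_N(X)-b_N-g(\theta)e_1\big|^2\to0 .$$

*Proof.* The radii $\rho_N=\sqrt{2/(NT_N)}$ are bounded away from zero. Extend $J$ from $\Theta$ to a smooth metric on a ball containing $\Theta$. Fix $\delta>0$, choose a smooth $g_\delta$ within $\delta$ of $g$ in $L^2$, and set
$$F_0(\theta)=(g_\delta(\theta),\,\delta\theta,\,0)\in\mathbb R^{r-1}.$$
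This is an embedding. For small $\eta>0$, the Nash–Kuiper theorem applied to $\eta F_0$ gives a $C^1$ isometric embedding $F$ with $|F-\eta F_0|\le\eta\delta$.

Lift $F$ to a sphere of radius $\rho_N$:
$$F_N=\Big(F,\ \sqrt{\rho_N^2-|F|^2}-\rho_N\Big).$$
Then $h=\sqrt NF_N(\hat\theta)$ is an encoder with temperature $T_N$. For fixed $\delta$, the last coordinate of $F_N$ is $O(\eta^2)$ and its gradient is $O(\eta)$, uniformly in $N$.

Every subsequence has a further subsequence on which $\rho_N$ converges in $(0,\infty]$. Along it, $F_N$ converges in $C^1$ to an embedding with $A=I_s+O(\eta^2)$. For small enough $\eta$, Lemma 2 therefore gives $\limsup\varepsilon\le\delta$. Consistency of $\hat\theta$ also gives
$$\limsup\big\|F_N(\hat\theta)/\eta-g(\theta)e_1\big\|_{L^2}\le C\delta ,$$
with $C$ independent of $\delta$. Let $\delta$ tend to zero sufficiently slowly with $N$. ∎

Let $\varepsilon_N^*(r)$ be the infimum of the excess loss over all encoders in $\mathbb R^r$ and all temperatures.

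**Theorem 3** (Dimension threshold).

*(i) If $r\ge s+2$, then $\varepsilon^*_N(r)\to0$. This remains true with any prescribed temperatures $T_N=O(1/N)$.*

*(ii) If $r=s+1$, then $\liminf\varepsilon_N^*(r)>0$ unless $J$ has constant nonnegative sectional curvature. Conversely, $\varepsilon_N^*(r)\to0$ if $(\Theta,J)$ has a $C^1$ isometric embedding into $\mathbb R^s$ or into a round $s$-sphere.*

*(iii) If $r\le s$, then $\varepsilon_N^*(r)\ge\frac{s+1-r}2\log N-C$.*

*Proof.* Part (i) follows from Proposition 2. The converse in (ii) follows from Lemma 2. In the flat case, first lift the embedding as above, with $\rho_N\to\infty$.

*Part (iii).* For any encoder, put $\alpha=\mathbb E|h-\mu(\theta)|^2=\frac12\mathbb E|h-h'|^2$. Since $D\mu=\mathbb E_\theta[(h-\mu)\nabla\ell^\top]$, Cauchy–Schwarz gives $\mathbb E\|D\mu\|^2\le CN\alpha$. The Poincaré inequality on $\Theta$ then gives
$$\mathbb E|h-\mathbb Eh|^2\le CN\alpha. \tag{5}$$

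Partition $\mathbb R^r$ into unit cubes, and let $\mathsf H$ be the entropy of the cube containing $h(X)$. The value $\Gamma(x)$ is at least $e^{-r/4}$ times the probability of the cube containing $h(x)$. Hence
$$\mathbb E\log\Gamma(X)\ge-\mathsf H-r/4. \tag{6}$$

A sphere in $\mathbb R^r$ meets at most $Ct^{r-1}$ cubes within any ball of radius $t\ge1$. Put $v^2=1+\mathbb E|h-\mathbb Eh|^2$. Give a cube that meets the sphere the weight $(1+|z-\mathbb Eh|/v)^{-r}$, where $z$ is its center. Summing over dyadic shells, the total weight is at most $Cv^{r-1}$. Bounding entropy by cross-entropy against the normalized weights gives $\mathsf H\le(r-1)\log v+C$. Therefore
$$\mathcal L\ge\frac\alpha2-\frac{r-1}2\log(1+CN\alpha)-C\ge-\frac{r-1}2\log N-C' .$$
Add $I(X;X')=\frac s2\log N+O(1)$.

*Lower bound in (ii).* Suppose $r=s+1$ and $\varepsilon\to0$ along a subsequence. I construct a local isometry from $(\operatorname{int}\Theta,J)$ to a sphere or a hyperplane, passing to further subsequences as needed.

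*Step 1: a limit map that does not increase lengths.* Theorem 2 gives $\alpha\to s$. With (2), (3) and Proposition 1,
$$\mathbb E\log\big(N^{s/2}\Gamma(X)\big)\to\tfrac s2\log(4\pi)+\mathbb E\log\lambda_J(\theta). \tag{7}$$
Let $\Sigma_N$ be the sphere on which $h/\sqrt N$ lies, and let $\rho_N$ be its radius. Counting cubes gives $\mathsf H\le s\log(1+\sqrt N\rho_N)+C$. By (6) and (7), $\rho_N$ is bounded away from zero. I may assume $\rho_N\to\rho\in(0,\infty]$.

By (5), $h/\sqrt N$ has bounded variance, so some point of $\Sigma_N$ is within a bounded distance of its mean. Apply a rigid motion that takes this point to the origin and makes
$$\Sigma_N=\{z:z_r=|z|^2/(2\rho_N)\}.$$
Define $\Sigma$ in the same way from $\rho$. It is a hyperplane if $\rho=\infty$.

The maps $F_N=\mu/\sqrt N$ are now bounded in the Sobolev space $H^1$. I may assume that they converge to some $F$, weakly in $H^1$ and strongly in $L^2$. Then $h(X)/\sqrt N\to F(\theta)$ in $L^2$, so $F$ takes values in $\Sigma$.

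For a vector $u$ and a continuous function $\phi\ge0$, weak lower semicontinuity and Theorem 2(ii) give
$$\int\phi\,|DF\,u|^2\le\int\phi\,u^\top Ju .$$
Hence $DF^\top DF\preceq J$ almost everywhere. Thus $F$ has a representative that is 1-Lipschitz for the geodesic distances of $J$ and $\Sigma$.

*Step 2: an entropy inequality.* On the sphere $\sqrt N\Sigma_N$, with surface measure $dy$, consider the symmetric Markov kernel
$$k(z,y)=e^{-|z-y|^2/2}/\beta_N .$$
The radius $\sqrt N\rho_N$ diverges, so the normalizing constant satisfies $\beta_N\to(2\pi)^{s/2}$. Moreover,
$$\sup_{w\in\mathbb R^r}\int e^{-|y-w|^2}dy\le\pi^{s/2}+o(1). \tag{8}$$

To verify (8), temporarily center the sphere at the origin and call its radius $t$. If $w^*$ is a point of the sphere nearest to $w$, then
$$|y-w|^2=(t-|w|)^2+(|w|/t)\,|y-w^*|^2.$$
For $|w|\ge(1-\delta)t$, the integral is at most $(\pi/(1-\delta))^{s/2}+o(1)$. Otherwise it is at most $Ct^se^{-\delta^2t^2}$. Letting $\delta\to0$ gives (8).

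Since $\frac12|z-y|^2+\frac12|y-z'|^2=|y-\frac{z+z'}2|^2+\frac14|z-z'|^2$, inequality (8) gives, uniformly in $z$ and $z'$,
$$e^{-|z-z'|^2/4}\ge(1-o(1))\,(4\pi)^{s/2}\int k(z,y)\,k(y,z')\,dy .$$
Draw $Y$ from $k(h(X),\cdot)$, and let $g_N$ be its marginal density. Averaging over $z'$ gives
$$\Gamma(X)\ge(1-o(1))(4\pi)^{s/2}\,\mathbb E[g_N(Y)\mid X].$$
Let $\nu_N$ be the density of $Y/\sqrt N$ on $\Sigma_N$. Jensen's inequality and (7) yield
$$\limsup\int_{\Sigma_N}\nu_N\log\nu_N\le\mathbb E\log\lambda_J(\theta).$$

Because $\mathbb E|Y-h(X)|^2\le C$, we have $Y/\sqrt N\to F(\theta)$ in $L^2$. The finite measures $e^{-|z|}dz$ on $\Sigma_N$ converge weakly to the corresponding measure on $\Sigma$. Relative entropy is jointly lower semicontinuous under weak convergence. Apply this with those reference measures, using $\mathbb E|Y|/\sqrt N\to\mathbb E|F(\theta)|$. It follows that $F(\theta)$ has a density $\nu$ on $\Sigma$, and
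$$\mathbb E\log\nu(F(\theta))\le\mathbb E\log\lambda_J(\theta). \tag{9}$$

*Step 3: the limit preserves volume.* Let $j\le1$ be the absolute Jacobian of $F$ relative to Riemannian volume. The set $\{j=0\}$ has an image of measure zero. It is therefore null, because $F(\theta)$ has a density. The area formula gives, for almost every $z$,
$$\nu(z)=\sum_{\theta:\,F(\theta)=z}\lambda_J(\theta)/j(\theta).$$
Thus $\nu(F(\theta))\ge\lambda_J(\theta)$ almost surely, and (9) forces equality. So $j=1$ almost everywhere, and almost every point of the image has exactly one preimage. Consequently, the image of every open set has the same volume as the set.

*Step 4: the limit is a local isometry.* Take $\theta_1,\theta_2$ at a small geodesic distance $2t$, within a fixed compact subset of $\operatorname{int}\Theta$. The open balls of radius $t$ around them are disjoint. As $t\to0$, each has volume $(1+o(1))\omega_st^s$, where $\omega_s$ is the volume of the Euclidean unit ball.

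The image of their union has volume $(2+o(1))\omega_st^s$. It lies in the union of the two balls of radius $t$ in $\Sigma$ around $F(\theta_1)$ and $F(\theta_2)$. Those balls must therefore overlap in volume $o(t^s)$, so their centers are at distance at least $(2-o(1))t$. This estimate is uniform on the compact subset.

It follows that $F$ is locally bi-Lipschitz, and it is open by invariance of domain. Its local inverse has pointwise Lipschitz constant at most one, so that inverse is 1-Lipschitz on small convex balls of $\Sigma$. Thus $F$ preserves distances locally. A distance-preserving bijection between Riemannian manifolds is a smooth isometry (Myers and Steenrod, 1939). Hence $J$ has the constant curvature $\rho^{-2}$ of $\Sigma$. ∎

**Remark 2** (Trained encoders). For $r\ge s+2$ and $T_N=O(1/N)$, Theorems 1 and 2 apply to every exact minimizer of the loss. They also apply to any class of networks that can approximate arbitrary functions of a length-$N$ passage, provided training comes within $o(1)$ of the best population loss in that class. The lower bounds in Theorem 3 concern attainment of the optimal loss. They do not assert that every lower-dimensional encoder is insufficient.

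### 2.5 Grouping: Clustering Documents

Theorem 2 fixes distances at the scale of sampling error. With a fixed number of clusters, $k$-means depends on much longer distances, and the limiting loss does not fix those.

**Corollary 1** (Any partition is possible). *Let $r\ge s+2$ and $T_N=O(1/N)$. Let $\Theta_1,\dots,\Theta_L$ be any measurable partition of $\Theta$ into sets of positive probability. There are asymptotically optimal encoders for which every globally optimal population $k$-means solution with $L$ centers agrees with this partition, up to relabeling, with probability tending to one.*

*Proof.* Apply Proposition 2 with $g=l$ on $\Theta_l$. Translation and scaling do not affect $k$-means, so I may cluster $U=c_Nf_N(X)-b_N$. Let $\delta_N=\|U-ge_1\|_{L^2}\to0$.

The centers $e_1,2e_1,\dots,Le_1$ have cost at most $\delta_N^2$. Hence the center $z(U)$ assigned by an optimal solution satisfies $\|z(U)-ge_1\|_{L^2}\le2\delta_N$. Each point $le_1$ is therefore within $o(1)$ of an optimal center, and this accounts for all $L$ centers. For large $N$, a wrong label implies $|z(U)-ge_1|\ge1/2$. That event has probability at most $16\delta_N^2$. ∎

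Two encoders can thus have the same limiting excess loss, retain all information about $\theta$, and produce unrelated clusters. A guarantee for the clusters must use something more, such as the architecture, the optimizer, or lower-order terms of the loss.

### 2.6 Conditioning: Embeddings as Controls

Let $Z\in\{0,1\}$ be a treatment, with potential outcomes $Y(0),Y(1)$ and observed outcome $Y=Y(Z)$.

**Assumption 2** (Latent unconfoundedness). The potential outcomes are bounded. Given $\theta$, the passage $X$, the treatment $Z$ and the pair $(Y(0),Y(1))$ are mutually independent. The propensity score $e(\theta)=\Pr(Z=1\mid\theta)$ is bounded away from zero and one.

For a control $W$, define
$$\tau_W=\mathbb E\big[\mathbb E[Y\mid Z=1,W]-\mathbb E[Y\mid Z=0,W]\big].$$
The average treatment effect is $\tau=\tau_\theta$.

**Corollary 2** (Adjustment for the realized embedding). *Under Assumption 2, every encoder satisfies*
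$$|\tau_{f(X)}-\tau_X|\le C\,I\big(\theta;X\mid f(X)\big).$$
*The right side tends to zero for asymptotically optimal encoders. If $e(\theta)$ and $\mathbb E[Y(z)\mid\theta]$ are Lipschitz, then also*
$$|\tau_{f(X)}-\tau|\le C(\varepsilon+1/N).$$
*The constants do not depend on the encoder or its dimension.*

*Proof.* I treat $Z=1$; the other arm is symmetric. Put $g(\theta)=e(\theta)\,\mathbb E[Y(1)\mid\theta]$. Write $e_W$ and $g_W$ for conditional expectations given $W$, and put $y_W=g_W/e_W=\mathbb E[Y\mid Z=1,W]$.

Let $W=f(X)$, and let $W'$ be $X$ or $(X,\theta)$. Since $\mathbb E[e_{W'}(y_{W'}-y_W)\mid W]=0$,
$$\mathbb E[y_W-y_{W'}]=\mathbb E\big[(y_{W'}-y_W)(e_{W'}-e_W)/e_W\big].$$
This is the usual product formula for omitted-variable bias (Chernozhukov et al., 2022; Vafa et al., 2025). Its absolute value is at most
$$C\,\mathbb E\big[(e_{W'}-e_W)^2+(g_{W'}-g_W)^2\big]. \tag{10}$$

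For $W'=X$, each difference is at most a constant times the total variation distance between the posteriors given $X$ and given $f(X)$. Pinsker's inequality gives the first bound.

For $W'=(X,\theta)$, the Lipschitz condition bounds (10) by $C\,\mathbb E|\theta-\bar\psi|^2$ for any $\Theta$-valued function $\bar\psi$ of $f(X)$. Take $\bar\psi$ to be the mean of $\hat\theta'$ under $Q(\cdot\mid X)$. Pinsker's inequality and Lemma 1(i) give
$$\mathbb E\big|\bar\psi-\mathbb E[\hat\theta'\mid X]\big|^2\le C\varepsilon,\qquad \mathbb E\big|\theta-\mathbb E[\hat\theta'\mid X]\big|^2\le C/N .$$
This proves the second bound. ∎

With $n$ labeled documents, Vafa et al. (2025) require the bias from a representation to be $o(n^{-1/2})$. In the Lipschitz case this holds whenever $\varepsilon+1/N=o(n^{-1/2})$, a condition on the unsupervised loss and the passage length.

## 3 Application: Topic Models

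In the topic model, the map $\theta\mapsto2\sqrt{B\theta}$, with the root taken entrywise, is an isometry from $(\Theta,J)$ into a sphere in $\mathbb R^V$.

In two special cases, $r=K$ suffices. If $K=2$, then $\Theta$ is isometric to an interval. If every word belongs to a single topic, the metric is spherical, and $f=\sqrt{\hat\theta}$ with $T=1/(2N)$ is asymptotically optimal. For $K\geq3$, constant curvature is exceptional.

**Corollary 3** (Exact dimension for topic models). *Let $V>K\ge3$. For Lebesgue-almost every column-stochastic $B$, asymptotically optimal encoders exist if and only if $r\ge K+1$.*

*Proof.* By Theorem 3, it suffices to show that $J$ does not have constant curvature. The entries of $J$ are rational in $(B,\theta)$. Constant curvature means that two tensors vanish: the gradient of the scalar curvature, and the difference between the curvature tensor and its scalar part. Their components are also rational in $(B,\theta)$. If one component is not identically zero, then for almost every $B$ it vanishes on no open set of $\theta$. One example for each $(V,K)$ is therefore enough. Splitting a word into several words with proportional loadings leaves $J$ unchanged, so I may take $V=K+1$.

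Choose $a\in\mathbb R^V$ with nonzero entries of both signs and at least three distinct values. Choose a positive $B$ whose columns span $\{p:a^\top p=0\}$, and put $\Lambda=\operatorname{diag}(a)$. Then $y=\sqrt{B\theta}$ parametrizes a piece of the hypersurface $y^\top\Lambda y=0$ in the unit sphere.

Up to sign, the shape operator of this hypersurface is the compression of $\Lambda/|\Lambda y|$ to $\{y,\Lambda y\}^\perp$. The matrix $U=[\,y,\ \Lambda y/|\Lambda y|\,]$ has orthonormal columns. By Jacobi's complementary minor identity, the compression of $\Lambda$ has determinant
$$\det\Lambda\cdot\det(U^\top\Lambda^{-1}U)=-\det\Lambda/|\Lambda y|^2.$$
The principal curvatures therefore satisfy
$$|k_1\cdots k_s|=|\det\Lambda|\,/\,|\Lambda y|^{s+2}.$$

Suppose the sectional curvature were constant. By the Gauss equation, all products $k_ik_j$ with $i\ne j$ would equal one constant. Since $s\ge2$, the product $|k_1\cdots k_s|$ would be constant, and so would $|\Lambda y|^2=\sum_va_v^2(B\theta)_v$. This requires $a_v^2=\alpha+\beta a_v$ for all $v$ and some $\alpha,\beta$, which is impossible when $a$ takes three distinct values. ∎

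The topic mixture accounts for $K-1$ of these dimensions. One more is used by the normalization to unit length, and the last is needed because the Fisher metric is curved.

## 4 Conclusion

For long passages, the contrastive objective determines the information in an embedding and its local geometry. Two dimensions beyond the latent dimension are enough to approach the optimal loss, and in generic topic models both are needed. Every encoder that approaches it is asymptotically as good a control as the passage itself. The same property places no restriction on its $k$-means clusters.

These results concern the population loss, with a fixed latent dimension and the same distribution of text in training and in use. I do not analyze gradient descent or give a rate for $\varepsilon_N^*(r)$. It also remains open whether lower-order terms select a meaningful global geometry among exact minimizers.

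## Appendix A: Finitely Many Negatives

Let $X_0=X'$, and let $X_1,\dots,X_M$ be independent draws from $m$. Put
$$\sigma_j=-\tfrac14|h(X)-h(X_j)|^2,\qquad \hat\Gamma=\frac1{M+1}\sum_{j=0}^Me^{\sigma_j}.$$
Up to an additive constant, the InfoNCE loss with $M$ negatives is $\mathbb E[\log\hat\Gamma-\sigma_0]$. Adding $I(X;X')$ gives
$$\varepsilon_M=\varepsilon+\mathbb E\log\big(\hat\Gamma/\Gamma(X)\big).$$

**Proposition A.1** (Polynomially many negatives suffice). *Fix $r$, and suppose $M/N^s\to\infty$. Then $\varepsilon_M\to0$ if and only if $\varepsilon\to0$.*

*Proof.* Since $\ell$ is $CN$-Lipschitz and $\Theta$ is convex, every posterior density is at most $CN^s$. Hence
$$R(x,x')=\int\frac{\lambda(t\mid x)\,\lambda(t\mid x')}{\lambda(t)}\,dt\le CN^s.$$
Also $\mathbb E[e^{\sigma_0}/\Gamma]=\mathbb E\sum_{x'}Q(x'\mid X)R(X,x')$. Jensen's inequality therefore gives $\varepsilon_M\le\varepsilon+CN^s/M$.

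Put $R_j=R(X,X_j)$, $u_j=R_j/\sum_iR_i$ and $v_j=e^{\sigma_j}/\sum_ie^{\sigma_i}$. After the candidates are shuffled, $u$ is the posterior distribution of the position of $X'$. Thus
$$\varepsilon_M=\mathbb E\,\mathrm{KL}(u\|v)+\mathbb E\log\frac{\sum_jR_j}{M+1}.$$
The last term is the divergence of the shuffled list from an independent list, so both terms are nonnegative. This proves one direction.

Now suppose $\varepsilon_M\to0$. As in Step 1 of Theorem 2, $\mathbb E\sum_ju_j|\log(u_j/v_j)|\to0$. With $d_j=\log R_j-\sigma_j$, it follows that $\mathbb E\sum_ju_j|d_0-d_j|\to0$. Since $\mathbb E[R_j\mid X]=1$ for $j\ge1$, Jensen's inequality over $X_2,\dots,X_M$ gives
$$\mathbb E\sum_ju_j|d_0-d_j|\ge\frac M{M-1+2CN^s}\,\mathbb E\big[R_1|d_0-d_1|\big].$$
Weighting by $R_1$ turns $X_1$ into a fresh draw from $P(\cdot\mid X)$. Hence $d_0=\mathbb E[d_0\mid X]+o_1(1)$, which implies (4).

Steps 1 and 2 of Theorem 2 now show that $\sigma_0$ is uniformly integrable and that $\mathbb E[d_0\mid X]=\frac s2\log N+O_P(1)$. Since
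$$\Gamma=\mathbb E[e^{-d_0}\mid X]\ge e^{-\mathbb E[d_0\mid X]},$$
we have $M\Gamma\to\infty$ in probability.

Fix $t\in(0,1)$. For large $M$, Chebyshev's inequality gives $\Pr(\hat\Gamma<(1-t)\Gamma\mid X)\le C_t/(M\Gamma)$. On that event,
$$\log(\Gamma/\hat\Gamma)\le\log_+(2M\Gamma)+|\sigma_0|.$$
The event contributes $o(1)$ in expectation, by bounded convergence for the first term and uniform integrability for the second. Thus $\limsup(\varepsilon-\varepsilon_M)\le-\log(1-t)$. Let $t\to0$. ∎
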